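\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\title[Type I bounds on Fano bundles]{A Short Proof of the Type I Bounds for the K\"ahler--Ricci Flow on Fano Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jian and Song proved that when the K\"ahler--Ricci flow collapses a Fano bundle at time $T$, the scalar curvature is $O((T-t)^{-1})$ and every fibre has diameter $O(\sqrt{T-t})$. We give a short proof of this theorem. The main step is a Harnack estimate along the fibres, valid for all bounded positive solutions of the heat equation. It bounds the Ricci potential before any derivative of that potential has been estimated. The only deep result used is the monotonicity of Perelman's entropy.
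\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the analytic minimal model program of Song and Tian \cite{STSurfaces,STSing}, finite-time singularities of the K\"ahler--Ricci flow correspond to the contractions and fibrations of birational geometry. To understand this correspondence metrically, one has to know how fast the curvature grows and how fast the contracted subvarieties shrink. This paper gives an elementary derivation of the sharp rates when the flow collapses a fibre bundle.

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$, and let
\begin{equation}\label{eq:flow}
 \partial_t\omega(t)=-\Ric(\omega(t)),\qquad \omega(0)=\omega_0,\qquad 0\le t<T<\infty,
\end{equation}
be a maximal solution of the flow, with Riemannian metric $g(t)$ and scalar curvature $R$. If $[\omega_0]$ is rational, the class $[\omega_0]-2\pi Tc_1(X)$ defines a morphism $\Phi:X\to Y$ with connected fibres $F_q=\Phi^{-1}(q)$. Jian, Song and Tian \cite[Conjecture~1.1]{JST} predicted that
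\begin{equation}\label{eq:main}
 \sup_X|R(\cdot,t)|\le\frac{C}{T-t},\qquad
 \sup_{q\in Y}\diam_{(X,g(t))}F_q\le C\sqrt{T-t},\qquad 0\le t<T,
\end{equation}
where distances are taken in $X$. If $Y$ is a point, these are Perelman's estimates for Fano manifolds \cite{SesumTian}.

For Fano bundles, \eqref{eq:main} was established by Jian and Song \cite[Theorem~1.1]{JS2}, after earlier work in \cite{SSW,FuZhang,JST,JS1}. They bound the real Hessian of the limiting potential and use this to place a Ricci vertex near any given fibre. They then apply the Li--Yau and Harnack estimates of \cite[Theorems~1.5--1.7]{JST}; the latter depend on Bamler's heat kernel theory \cite{BamHeat}. They also announce a variant based on Berndtsson's curvature formula and a Sobolev iteration. Subsequently they proved the whole conjecture \cite{TypeI,TypeII}. That proof passes to singular shrinking solitons by means of Bamler's compactness and structure theory \cite{BamCompact,BamStructure}, and combines a vanishing theorem on these limits with an iteration over scales.

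\subsection{Type I bounds on fibre bundles}

We prove the following form of the theorem of Jian and Song.

\begin{theorem}\label{thm:main}
Let $\omega(t)$ solve \eqref{eq:flow}. Let $\Phi:X\to Y$ be a locally trivial holomorphic fibre bundle with connected fibre $F$, over a compact K\"ahler manifold $(Y,\omega_Y)$ of complex dimension $0<m<n$. If
\begin{equation}\label{eq:class}
 [\omega_0]-2\pi Tc_1(X)=\Phi^*[\omega_Y],
\end{equation}
then \eqref{eq:main} holds for some constant $C$.
\end{theorem}

Condition \eqref{eq:class} forces $F$ to be Fano. Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{JS2}, where in addition $X$ and $Y$ are projective, $[\omega_0]$ is rational, and the bundle is Zariski locally trivial. The statement is also covered by \cite{TypeI,TypeII}, so our contribution is the proof. It uses the bundle structure and does not recover the general conjecture. The bound on the full curvature tensor for K\"ahler--Einstein fibres \cite[Theorem~1.2]{JS2} is a separate result that we do not discuss.

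\subsection{A Harnack estimate along the fibres}

The new ingredient concerns only the linear heat equation.

\begin{theorem}\label{thm:harnack}
In the setting of Theorem~\ref{thm:main}, there is a constant $C$ with the following property. Let $0<\delta\le T/3$, and let $w$ be a smooth solution of $\partial_tw=\Delta_{\omega(t)}w$ on $X\times[T-3\delta,T)$ with $0<w\le1$. Then, for every $q\in Y$,
\[
 \sup_{F_q\times[T-\delta,T)}\log\frac ew\ \le\ C\inf_{F_q\times[T-\delta,T)}\log\frac ew .
\]
\end{theorem}

The reason is that $\log\log(e/w)$ satisfies scale-invariant derivative bounds, whatever $w$ may be. By Perelman's entropy, each value that such a function takes on a fibre uses up a definite amount of volume near the fibre, and the available volume is bounded.

We apply Theorem~\ref{thm:harnack} to a Ricci potential $v>0$ that solves the heat equation up to a bounded error and tends to zero as $t\to T$. If $v/(T-t)$ were very large somewhere, the Harnack estimate would prevent $v$ from reaching zero. Hence $v\le C(T-t)$. One application of the maximum principle then bounds $R$, and a packing argument bounds the diameters. Ricci vertices, the Li--Yau estimate, real Hessian bounds, $H_n$-centres and blow-up limits all drop out. The argument also reverses the order of \cite[Section~7]{JS2}, where the bound on the potential is deduced from the bound on $R$.

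The idea of obtaining a Harnack estimate from noncollapsing and a tube-volume bound is due to Jian, Song and Tian \cite[Theorem~1.7]{JST}; see also \cite{JSTFano}. Their estimate is the closest precedent for Theorem~\ref{thm:harnack}, but it applies only to functions already known to satisfy a Li--Yau inequality. The potential $U$ below and the subtraction of its limit come from \cite{JST,JS2}. Other borrowed arguments are credited where they occur. All of them are proved here, apart from textbook facts and the two results of Perelman stated in Section~\ref{sec:perelman}.

\medskip

Section~\ref{sec:prelim} fixes notation and proves the basic estimates. The potential $v$ is constructed in Section~\ref{sec:potential}. Section~\ref{sec:harnack} proves Theorem~\ref{thm:harnack} and the bound on $v$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

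Nothing in this section is new. Its purpose is to show that, at the scale $\sqrt{T-t}$, a tube around a fibre has bounded volume and can be singled out by a function with bounded Laplacian.

\subsection{Notation and the potential equation}

After a parabolic rescaling we may take $T=1$. We write
\[
 \tau=1-t,\qquad \theta=\Phi^*\omega_Y,\qquad h=\tr_\omega\theta,\qquad
 \Delta=\tr_\omega\ddc,\qquad \Box=\partial_t-\Delta .
\]
We take $g=2\omega(\cdot,J\cdot)$. Then $g(t)$ is a Ricci flow with Laplacian $\Delta$ and scalar curvature $R=\tr_\omega\Ric(\omega)$, and $|\nabla f|_g=|\partial f|_\omega$ for real $f$. Its volume form $dV_t$ is a constant multiple of $\omega^n$, and $\partial_tdV_t=-R\,dV_t$. Norms of complex tensors on $X$ are taken with respect to $\omega(t)$. Positive constants $c,C$ depend only on $\omega_0$, $\omega_Y$ and $\Phi$. We use the standard formulas
\begin{equation}\label{eq:bochner}
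 \Box R=|\Ric|^2,\qquad
 \Box|\nabla f|^2\le2\langle\nabla\Box f,\nabla f\rangle-|\ddc f|^2 .
\end{equation}

By \eqref{eq:class} there is a volume form $\Omega$ with $\Ric(\Omega)=\omega_0-\theta$, and the flow takes the form
\[
 \omega(t)=\tau\omega_0+t\theta+\ddc\phi,\qquad
 \dot\phi=\log\frac{\omega(t)^n}{\Omega},\qquad \phi(0)=0 .
\]
Thus $\ddot\phi=-R$ and $\ddc\dot\phi=\omega_0-\theta-\Ric(\omega)$. The function $U=\phi+\tau\dot\phi$ therefore satisfies
\begin{equation}\label{eq:U}
 \partial_tU=-\tau R,\qquad \ddc U=\omega-\theta-\tau\Ric(\omega),\qquad \Box U=h-n .
\end{equation}
Since $\Box R\ge0$, we have $R\ge-C$. Integration in time gives upper bounds for $\dot\phi$, $\phi$ and $U$. Since $\Box U\ge-n$, we also have $U\ge-C$, and hence $\phi=U-\tau\dot\phi\ge-C$. In summary,
\begin{equation}\label{eq:basic}
 \ddot\phi=-R\le C,\qquad \dot\phi\le C,\qquad |\phi|+|U|\le C .
\end{equation}

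\subsection{Perelman's estimates}\label{sec:perelman}

We use two consequences of the monotonicity of the $\mathcal W$-entropy \cite[Sections~3--4]{Perelman}, \cite[Chapter~8]{Topping}. They hold for any Ricci flow on a closed manifold of real dimension $2n$ and for $0\le t<1$, with constants $A,\kappa>0$ depending only on $g(0)$.

The first is the logarithmic Sobolev inequality. For $0<\sigma\le1$ and every smooth $p>0$ with $\int_Xp\,dV_t=1$,
\begin{equation}\label{eq:LSI}
 \int_Xp\log p\,dV_t\le\sigma\int_X\bigl(|\nabla\log p|^2+R\bigr)p\,dV_t-n\log\sigma+A .
\end{equation}
This restates the inequality $\mu(g(t),\sigma)\ge\inf_{0<s\le2}\mu(g(0),s)>-\infty$. The second is noncollapsing \cite[Theorem~8.3.1]{Topping}: for $0<r\le1$,
\begin{equation}\label{eq:kappa}
 |R(\cdot,t)|\le r^{-2}\ \text{ on }B_{g(t)}(x,r)
 \quad\Longrightarrow\quad
 \Vol_{g(t)}B_{g(t)}(x,r)\ge\kappa r^{2n}.
\end{equation}

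\subsection{Horizontal and volume estimates}

Cover $Y$ by finitely many coordinate balls $B$, each relatively compact in a larger coordinate ball over which $\Phi$ is trivial. We identify $\Phi^{-1}(B)$ with $B\times F$. The next lemma combines the parabolic Schwarz lemma of Song and Tian \cite{STSurfaces} with the horizontal estimate of Fu and Zhang \cite[Lemma~2.2]{FuZhang}. For the latter we adapt the vector field argument of \cite[Proposition~2.1]{JS1}.

\begin{lemma}\label{lem:horizontal}
For $0\le t<1$, every ball $B$ of the cover and every $z\in F$,
\begin{equation}\label{eq:schwarz}
 h\le C,\qquad \Box h\le C-|\nabla d\Phi|^2,\qquad
 \omega(t)|_{B\times\{z\}}\le C\omega_Y .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a fixed Hermitian holomorphic vector bundle on $Y$. Let $\xi$ be a holomorphic section of $TX\otimes\Phi^*E$ or of $T^*X\otimes\Phi^*E$, where $TX$ is the holomorphic tangent bundle. In the Bochner formula for $\Delta|\xi|^2$, the Ricci term equals $\partial_t|\xi|^2$. The remaining curvature term is the $\omega$-trace of a form pulled back from $Y$. Hence
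\begin{equation}\label{eq:section}
 \Box|\xi|^2\le-|\nabla\xi|^2+C_E\,h\,|\xi|^2 .
\end{equation}

First take $E=TY$ and $\xi=d\Phi$, so that $|\xi|^2=h>0$. Since $|\nabla h|^2\le h|\nabla d\Phi|^2$, we get $\Box\log h\le C_Eh$. By \eqref{eq:U},
\[
 \Box\bigl(\log h-(C_E+1)U\bigr)\le-h+(C_E+1)n .
\]
As $U$ is bounded, the maximum principle gives $h\le C$. The second inequality in \eqref{eq:schwarz} now follows from \eqref{eq:section}.

Next let $W_1,\dots,W_k$ be a basis of $H^0(F,TF)$, and let $y^\alpha$ be the coordinates on $B$. Since $F$ is compact and connected, a holomorphic vector field on $B'\times F$, with $B'\subset B$ open, is uniquely a combination of the $\partial/\partial y^\alpha$ and the $W_j$ with coefficients holomorphic on $B'$. Thus $\mathcal E=\Phi_*TX$ is a holomorphic vector bundle on $Y$. Evaluation of vector fields defines a holomorphic section $\xi$ of $TX\otimes\Phi^*\mathcal E^*$. Fix any Hermitian metric on $\mathcal E$. By \eqref{eq:section} we have $\Box|\xi|^2\le C|\xi|^2$, so $|\xi|\le C$ for $0\le t<1$. Applying $\xi$ to the local section $\partial/\partial y^\alpha$ of $\mathcal E$ gives $|\partial/\partial y^\alpha|_{\omega(t)}\le C$ on $B\times F$. This is the last assertion.
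\end{proof}

Fix a smooth embedding $\iota:Y\to\mathbb R^N$, and for $q\in Y$ put $\eta_q=|\iota\circ\Phi-\iota(q)|^2$. This is a smooth function on $X$ that vanishes on $F_q$. The following is a weighted form of the tube-volume bound of \cite[Section~9]{JST}.

\begin{lemma}\label{lem:tube}
Uniformly in $q$ and $t$, the function $\sqrt{\eta_q}$ is $C$-Lipschitz for $g(t)$, and
\begin{equation}\label{eq:tube}
 |\Box\eta_q|\le C,\qquad \int_Xe^{-\eta_q/\tau}\,dV_t\le C\tau^n .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz and Laplacian bounds follow from $h\le C$ and the holomorphicity of $\Phi$. The determinant of a positive Hermitian block matrix is at most the product of the determinants of its diagonal blocks. In product coordinates, Lemma~\ref{lem:horizontal} therefore gives $\omega^n\le C\omega^{n-m}\wedge\theta^m$. On each fibre $\omega(t)$ is cohomologous to $\tau\omega_0$. Integrating along the fibres, we obtain
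\[
 \int_Xe^{-\eta_q/\tau}\,dV_t\le C\tau^{n-m}\int_Ye^{-|\iota(y)-\iota(q)|^2/\tau}\,\omega_Y^m\le C\tau^{n-m}\tau^m. \qedhere
\]
\end{proof}

\section{The relative Ricci potential}\label{sec:potential}

The limit of $U$ at time $1$ is a function $\psi$ on the base with bounded complex Hessian, as in \cite[Theorem~1.1]{FuZhang}. We subtract from $U$ a smoothing of $\psi$ at the scale $\sqrt\tau$. This produces one smooth potential that serves all fibres at once.

\begin{proposition}\label{prop:v}
There is a smooth function $v\ge\tau$ on $X\times[0,1)$ such that $v(x,t)\to0$ as $t\to1$ for every $x\in X$, and
\begin{equation}\label{eq:v}
 |\Box v|\le C,\qquad |\ddc v+\tau\Ric(\omega)|\le C,\qquad
 |\nabla\Box v|\le C\bigl(|\nabla d\Phi|+\tau^{-1/2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit.} By \eqref{eq:basic}, $\phi-Ct$ is bounded and decreasing in $t$, so $\phi$ converges pointwise to a bounded function $\phi_1$. Since $\theta+\ddc\phi\ge-\tau\omega_0$, this limit is $\theta$-plurisubharmonic. Its restriction to each fibre is plurisubharmonic, hence constant, and we write $\phi_1=\psi\circ\Phi$. Restricting to the slices $B\times\{z\}$ shows that $\psi$ is $\omega_Y$-plurisubharmonic. Passing to the limit in \eqref{eq:schwarz} gives
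\begin{equation}\label{eq:psi}
 0\le\omega_Y+\ddc\psi\le C\omega_Y
\end{equation}
as currents. Taylor's formula with $\ddot\phi\le C$, and the bound $\dot\phi\le C$, give
\begin{equation}\label{eq:sandwich}
 \psi\circ\Phi-C\tau^2\le U\le\phi+C\tau .
\end{equation}
In particular $U\to\psi\circ\Phi$ pointwise.

\emph{Step 2: smoothing.} Let $-\Delta_Y$ be the Dolbeault Laplacian of the fixed metric $\omega_Y$. If $\gamma$ is a form on $Y$ with bounded coefficients and $\gamma_s=e^{s\Delta_Y}\gamma$, then
\begin{equation}\label{eq:linear}
 \|\gamma_s\|_\infty+\sqrt s\,\|\nabla\gamma_s\|_\infty\le C\|\gamma\|_\infty,\qquad 0<s\le1 .
\end{equation}
For smooth $\gamma$ this is Bernstein's estimate: by the Weitzenb\"ock formula, $H=s|\nabla\gamma_s|^2+\Lambda|\gamma_s|^2$ satisfies $(\partial_s-\Delta_Y)H\le CH$ for a large constant $\Lambda$. The general case follows by approximation.

Set $\ell(t)=e^{\tau\Delta_Y}\psi$ and $\beta=\ddc\ell$. Since $\omega_Y$ is K\"ahler, $\beta=e^{\tau\Delta_Y}\ddc\psi$. By \eqref{eq:psi} and \eqref{eq:linear},
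\begin{equation}\label{eq:beta}
 |\beta|_{\omega_Y}+\sqrt\tau\,|\nabla\beta|_{\omega_Y}\le C .
\end{equation}
Thus $\partial_t\ell=-\tr_{\omega_Y}\beta$ is bounded, and $\ell$ converges uniformly as $t\to1$. The limit is continuous and equals $\psi$ almost everywhere. Both functions are $\omega_Y$-plurisubharmonic, so they agree everywhere. Hence $|\ell-\psi|\le C\tau$.

\emph{Step 3: the potential.} Define
\[
 v=U-\ell\circ\Phi+K\tau .
\]
By \eqref{eq:sandwich}, $v\to0$ pointwise, and $v\ge\tau$ if the constant $K$ is large. By \eqref{eq:U},
\begin{align*}
 \ddc v+\tau\Ric(\omega)&=\omega-\Phi^*(\omega_Y+\beta),\\
 \Box v&=\tr_\omega\Phi^*(\omega_Y+\beta)+(\tr_{\omega_Y}\beta)\circ\Phi-n-K .
\end{align*}
Both right-hand sides are bounded, by \eqref{eq:beta} and $h\le C$. When the second is differentiated, the derivative falls either on $d\Phi$ or on $\beta$. This gives the last bound in \eqref{eq:v}.
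\end{proof}

\section{The Harnack estimate}\label{sec:harnack}

We first show that a supersolution of the heat equation that is small at one point must have been small on a set of definite volume. This is a form of the on-diagonal heat kernel bound under Ricci flow (compare \cite{CaoZhang}), and we derive it from \eqref{eq:LSI} by the method of Davies \cite[Chapter~2]{Davies}.

\begin{lemma}\label{lem:mean}
Let $0\le t_1<t_2<1$, and let $\rho$ be smooth on $X\times[t_1,t_2]$ with $\Box\rho\ge0$. Then, for every $x\in X$,
\[
 \int_Xe^{-\rho(\cdot,t_1)}\,dV_{t_1}\ge c\,(t_2-t_1)^n\,e^{-\rho(x,t_2)} .
\]
\end{lemma}

\begin{proof}
Put $L=t_2-t_1$. For $t_1\le t<t_2$, let
\[
 \sigma=t_2-t,\qquad Z(t)=\int_Xe^{-L\rho/\sigma}\,dV_t,\qquad p=Z^{-1}e^{-L\rho/\sigma}.
\]
Differentiation gives
\[
 \frac d{dt}(\sigma\log Z)=\int_Xp\log p\,dV_t-\int_X(L\,\partial_t\rho+\sigma R)\,p\,dV_t .
\]
Now $L\,\partial_t\rho\ge L\Delta\rho=-\sigma\Delta\log p$. Integrating by parts and using \eqref{eq:LSI}, we find
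\[
 \frac d{dt}(\sigma\log Z)\le\int_Xp\log p\,dV_t-\sigma\int_X\bigl(|\nabla\log p|^2+R\bigr)p\,dV_t\le A-n\log\sigma .
\]
As $t\to t_2$, we have $\sigma\log Z\to-L\min_X\rho(\cdot,t_2)$. Integration over $[t_1,t_2)$ therefore yields
\[
 -L\rho(x,t_2)-L\log Z(t_1)\le L(A+n-n\log L),
\]
which is the assertion with $c=e^{-A-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Put $t_0=1-3\delta$ and $t_1=1-2\delta$.

\emph{Step 1: the double logarithm.} The function $f=-\log w\ge0$ satisfies $\Box f=-|\nabla f|^2$. Let $\mathcal L=\Box+2\langle\nabla f,\nabla\,\cdot\,\rangle$. Then $\mathcal Lf=|\nabla f|^2$, and $\mathcal L|\nabla f|^2\le0$ by \eqref{eq:bochner}. So $\mathcal L\bigl((t-t_0)|\nabla f|^2-f\bigr)\le0$, and the maximum principle gives
\[
 (t-t_0)|\nabla f|^2\le f .
\]
This is Hamilton's gradient estimate \cite{Hamilton}, in the Ricci flow version of Q.~S.~Zhang \cite{Zhang}. It implies that on $X\times[t_1,1)$ the function $\zeta=\log(1+f)=\log\log(e/w)$ satisfies
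\begin{equation}\label{eq:zeta}
 |\nabla\zeta|^2=\frac{|\nabla f|^2}{(1+f)^2}\le\frac1\delta,\qquad
 |\Box\zeta|=\frac{f\,|\nabla f|^2}{(1+f)^2}\le\frac1\delta .
\end{equation}

\emph{Step 2: the range of $\zeta$.} Let $I$ be the set of values of $\zeta$ on $F_q\times[1-\delta,1)$. It is an interval, since $F_q$ is connected, and we must bound its length $|I|$. Take $\lambda=\zeta(x,t_2)\in I$, with $x\in F_q$ and $1-\delta\le t_2<1$. Consider
\[
 \rho=\sqrt{1+(\zeta-\lambda)^2}+\frac{\eta_q}{2\delta}+C_1\frac{t-t_1}{\delta}
 \qquad\text{on }X\times[t_1,t_2].
\]
The first two derivatives of $s\mapsto\sqrt{1+s^2}$ are at most $1$ in absolute value. Hence \eqref{eq:zeta} and \eqref{eq:tube} give $\Box\rho\ge0$ for a uniform constant $C_1$. Moreover $\rho(x,t_2)\le1+2C_1$ and $t_2-t_1\ge\delta$. By Lemma~\ref{lem:mean},
\[
 c\,\delta^n\le\int_Xe^{-|\zeta(\cdot,t_1)-\lambda|}\,e^{-\eta_q/(2\delta)}\,dV_{t_1}
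 \qquad\text{for every }\lambda\in I .
\]
Integrate in $\lambda$, and use $\int_{\mathbb R}e^{-|s|}\,ds=2$. Since $\tau=2\delta$ at time $t_1$, \eqref{eq:tube} gives
\[
 c\,\delta^n|I|\le2\int_Xe^{-\eta_q/(2\delta)}\,dV_{t_1}\le C\delta^n .
\]
Thus $|I|\le C$, and the theorem follows by exponentiating.
\end{proof}

\begin{proposition}\label{prop:bound}
The potential of Proposition~\ref{prop:v} satisfies $v\le C\tau$ on $X\times[0,1)$.
\end{proposition}

\begin{proof}
Fix $C_2>0$ with $|\Box v|\le C_2$. Given $t'<1$, let $M$ be the maximum of $v/\tau$ on $X\times[0,t']$, attained at a point $(x,1-\delta)$. We bound $M$ independently of $t'$. Since $v$ is bounded on $X\times[0,2/3]$, we may assume that $\delta\le1/3$ and $M\ge6C_2$.

Let $w$ solve the heat equation on $X\times[1-3\delta,1)$, with $w=v/(3\delta M)$ at time $1-3\delta$. By the definition of $M$ and the maximum principle,
\[
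 0<w\le1,\qquad \Bigl|w-\frac{v}{3\delta M}\Bigr|\le\frac{C_2}{M}.
\]
Since $v(x,1-\delta)=M\delta$, it follows that $w(x,1-\delta)\ge\frac13-\frac16=\frac16$. Theorem~\ref{thm:harnack} now gives $w(x,t)\ge c$ for all $t\in[1-\delta,1)$. Let $t\to1$. Because $v(x,t)\to0$, we obtain $c\le C_2/M$, that is, $M\le C_2/c$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

With the potential bounded, both estimates follow from familiar arguments. The first is a Bernstein estimate of the kind used in \cite{Chow,SesumTian,STScalar}. The second is ball packing, as in \cite{JST}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: scalar curvature.} Put $P=\tau^{-1}|\nabla v|^2$ and $Q=\tau|\nabla d\Phi|^2$. By \eqref{eq:v}, there is a constant $C_3$ such that
\[
 |\ddc v|^2\ge\tfrac12\tau^2|\Ric|^2-C,\qquad
 2|\nabla v|\,|\nabla\Box v|\le P+\tau|\nabla\Box v|^2\le P+C_3Q+C .
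\]
Together with \eqref{eq:bochner}, \eqref{eq:schwarz} and Proposition~\ref{prop:bound}, this gives
\begin{align*}
 \tau\Box(\tau R)&=\tau^2|\Ric|^2-\tau R,\\
 \tau\Box P&\le-\tfrac12\tau^2|\Ric|^2+2P+C_3Q+C,\\
 \tau\Box(v^2/\tau^2)&=2v^2/\tau^2+2(v/\tau)\Box v-2P\le C-2P,\\
 \tau\Box h&\le C-Q .
\end{align*}
Let $G=\tau R+2P+3v^2/\tau^2+2C_3h$. The terms in $|\Ric|^2$ and in $Q$ cancel. As $v/\tau$ and $h$ are bounded,
\[
 \tau\Box G\le-\tau R-2P+C\le C-G .
\]
The maximum principle gives $G\le C$, so $\tau R\le C$. Since also $R\ge-C$, the first estimate in \eqref{eq:main} follows.

\emph{Step 2: fibre diameter.} Fix $t$ and $q$. By Step~1, there is a uniform $\varepsilon\in(0,1]$ such that $r=\varepsilon\sqrt\tau$ satisfies $|R(\cdot,t)|\le r^{-2}$ on $X$. If $x\in F_q$, then $\eta_q\le C\tau$ on $B_{g(t)}(x,r)$ by Lemma~\ref{lem:tube}. Hence \eqref{eq:kappa} gives
\[
 \int_{B_{g(t)}(x,r)}e^{-\eta_q/\tau}\,dV_t\ge c\,\tau^n .
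\]
Let $D$ be the diameter of $F_q$ in $(X,g(t))$, and let $x_0\in F_q$ be one of two points that realize it. Since $F_q$ is connected, for each integer $0\le j\le D/(2r)$ there is $x_j\in F_q$ with $d_{g(t)}(x_0,x_j)=2jr$. The open balls $B_{g(t)}(x_j,r)$ are disjoint, and there are at least $D/(2r)$ of them. Summing over these balls and using \eqref{eq:tube}, we obtain
\[
 \frac{D}{2r}\,c\,\tau^n\le\int_Xe^{-\eta_q/\tau}\,dV_t\le C\tau^n .
\]
Thus $D\le C\sqrt\tau$, uniformly in $q$ and $t$. Undoing the rescaling gives \eqref{eq:main} for general $T$.
\end{proof}

\begin{remark}
If $Y$ is a point, then $h$ and $\eta_q$ vanish, $\ell$ is constant, and \eqref{eq:tube} is the formula for the total volume. Sections~\ref{sec:harnack} and~\ref{sec:proof} then give a proof of Perelman's scalar curvature and diameter estimates on Fano manifolds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BamHeat}
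R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{BamCompact}
R. H. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. \textbf{233} (2023), 1121--1277.

\bibitem{BamStructure}
R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{CaoZhang}
X. Cao and Q. S. Zhang, \emph{The conjugate heat equation and ancient solutions of the Ricci flow}, Adv. Math. \textbf{228} (2011), 2891--2919.

\bibitem{Chow}
B. Chow, \emph{A gradient estimate for the Ricci--K\"ahler flow}, Ann. Global Anal. Geom. \textbf{19} (2001), 321--325.

\bibitem{Davies}
E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Tracts in Mathematics 92, Cambridge University Press, 1989.

\bibitem{FuZhang}
X. Fu and S. Zhang, \emph{The K\"ahler--Ricci flow on Fano bundles}, Math. Z. \textbf{286} (2017), 1605--1626.

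\bibitem{Hamilton}
R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{JS1}
W. Jian and J. Song, \emph{Finite-time singularities of the K\"ahler--Ricci flow on Fano bundles}, arXiv:2609.02878.

\bibitem{JS2}
W. Jian and J. Song, \emph{Finite-time singularities of the K\"ahler--Ricci flow on Fano bundles II}, arXiv:2609.20513.

\bibitem{TypeI}
W. Jian and J. Song, \emph{Type I estimates for the K\"ahler--Ricci flow I}, arXiv:2609.39620.

\bibitem{TypeII}
W. Jian and J. Song, \emph{Type I estimates for the K\"ahler--Ricci flow II}, arXiv:2610.22941.

\bibitem{JSTFano}
W. Jian, J. Song and G. Tian, \emph{A new proof of Perelman's scalar curvature and diameter estimates for the K\"ahler--Ricci flow on Fano manifolds}, arXiv:2310.07943.

\bibitem{JST}
W. Jian, J. Song and G. Tian, \emph{Finite time singularities of the K\"ahler--Ricci flow}, Invent. Math. (2026), published online; arXiv:2310.07945, whose numbering we follow.

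\bibitem{Perelman}
G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SesumTian}
N. \v{S}e\v{s}um and G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu \textbf{7} (2008), 575--587.

\bibitem{SSW}
J. Song, G. Sz\'ekelyhidi and B. Weinkove, \emph{The K\"ahler--Ricci flow on projective bundles}, Int. Math. Res. Not. IMRN (2013), no.~2, 243--257.

\bibitem{STSurfaces}
J. Song and G. Tian, \emph{The K\"ahler--Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. \textbf{170} (2007), 609--653.

\bibitem{STScalar}
J. Song and G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler--Ricci flow}, Amer. J. Math. \textbf{138} (2016), 683--695.

\bibitem{STSing}
J. Song and G. Tian, \emph{The K\"ahler--Ricci flow through singularities}, Invent. Math. \textbf{207} (2017), 519--595.

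\bibitem{Topping}
P. Topping, \emph{Lectures on the Ricci Flow}, London Math. Soc. Lecture Note Series 325, Cambridge University Press, 2006.

\bibitem{Zhang}
Q. S. Zhang, \emph{Some gradient estimates for the heat equation on domains and for an equation by Perelman}, Int. Math. Res. Not. (2006); arXiv:math/0605518.

\end{thebibliography}
\end{document}
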